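# A short proof of the instability of absorption recovery in diffusive radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demattè, Felisi, Rüland and Velázquez proved a lower bound, passing from Hölder to logarithmic type, for the modulus of continuity with which absorption can be recovered from the averaged albedo operator. We give a short proof of their theorem, based on a weighted energy estimate and the Borsuk–Ulam theorem. It needs no diffusion approximation, boundary layers or covering numbers. The resulting bound is also stronger: the power of the Knudsen number $K_n$ is replaced by an exponential in $1/K_n$, and a logarithmic loss disappears.

## 1. Introduction

This article concerns the instability of an inverse problem for radiative transfer when the mean free path is small. Our aim is an elementary proof of the main theorem of [DFRV26].

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain of class $C^2$ with outer unit normal $n_x$. Let $\Omega=S^{d-1}$ carry the uniform probability measure $\mu$, write $\langle\cdot\rangle$ for the average over $\Omega$, and put $\Gamma_\pm=\{(x,v)\in\partial D\times\Omega:\ \pm v\cdot n_x>0\}$. For a Knudsen number $K_n\in(0,1]$ and an absorption coefficient $\sigma=\sigma(x)\ge0$, consider

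$$
v\cdot\nabla u+\frac1{K_n}\big(u-\langle u\rangle\big)+K_n\sigma u=0\ \text{ in }D\times\Omega,\qquad u=f(x)\ \text{ on }\Gamma_-. \tag{1.1}
$$

As in [DFRV26, Sec. 2], the scattering coefficient is normalized to one (see Remark 4.1). The data consist of the averaged albedo operator

$$
\Lambda_\sigma f=\frac1{K_n}\big\langle (v\cdot n_x)\,u\big\rangle\Big|_{\partial D}.
$$

As $K_n\to0$, recovering $\sigma$ from $\Lambda_\sigma$ approaches the Calderón problem, which is only logarithmically stable. The question is how much of this instability is already present for $K_n>0$.

### 1.1. Main result

Fix $M>0$ and a compact set $K\subset D$ with non-empty interior, and let

$$
\mathcal S=\{\sigma\in H^\gamma(D):\ \sigma\ge0,\ \operatorname{supp}\sigma\subset K,\ \|\sigma\|_{H^\gamma(D)}\le M\}.
$$

(If $K$ had empty interior, then $\mathcal S=\{0\}$ for the exponents below.) Throughout, $c$ and $C$ denote positive constants that depend only on $D,K,M,s,\gamma$. They never depend on $K_n$.

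**Theorem 1.1.** *Let $s>\frac12$, $\gamma>\frac d2$ and $r=s-\frac12$.*

*(i) For every $0<\varepsilon<c$ there are $\sigma_1,\sigma_2\in\mathcal S$ with $\|\sigma_1-\sigma_2\|_{L^2(D)}\ge\varepsilon$ and*

$$
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\le C\,\varepsilon^{r/(2\gamma)}\max\big\{\exp(-c\,\varepsilon^{-1/(2\gamma)}),\ e^{-c/K_n}\big\}. \tag{1.2}
$$

*(ii) Let $\omega$ be a (non-decreasing) modulus of continuity such that $\|\sigma_1-\sigma_2\|_{L^2(D)}\le\omega(\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}})$ on $\mathcal S$. Then, for $0<t<c$,*

$$
\omega(t)\ge c\min\big\{|\log t|^{-2\gamma},\ (e^{c/K_n}\,t)^{2\gamma/r}\big\}. \tag{1.3}
$$

*(iii) In particular, if $s>s_1:=\frac92+\lfloor\frac d2\rfloor$, then for $0<t<c$,*

$$
\omega(t)\ge c\min\big\{|\log t|^{-2\gamma},\ K_n^{-\gamma/(s-s_1)}\,t^{8\gamma/(s-s_1)}\big\}\,(1+|\log t|)^{-\gamma/d}. \tag{1.4}
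$$

Estimate (1.4) is the lower bound of [DFRV26, Theorem 1.1]. It is stated there for $s>2d+s_1$, $\gamma>\lfloor d/2\rfloor+3$ and smoother, strictly convex domains. Estimate (1.3) says more: the logarithmic lower bound persists down to noise levels $t=e^{-c/K_n}$.

In [DFRV26] the theorem is also restated in terms of pairs at distance at least $\varepsilon$. Solving (1.4) for $t$ gives, up to logarithmic factors, the bound

$$
C\max\big\{\exp(-c\,\varepsilon^{-d/((2d+1)\gamma)}),\ K_n^{1/8}\varepsilon^{(s-s_1)/(8\gamma)}\big\},
$$

and (1.2) implies this. The restatement printed in [DFRV26] has instead, up to logarithmic factors,

$$
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\le C\max\big\{\exp(-c\,\varepsilon^{-1/d}),\ K_n^{1/4}\varepsilon^{(s-s_1)/(4d)}\big\}. \tag{1.5}
$$

These exponents do not involve $\gamma$ and appear to be a misprint. Appendix A settles the matter: (1.5) holds if $\gamma\le d$, and it is false if $\gamma>d\ge3$, already when $D$ is a ball. The appendix plays no part in the proof of Theorem 1.1.

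### 1.2. Outline of the proof

Let $u^f$ solve (1.1) with $\sigma=0$. The proof has three steps.

1. Green's formula and an energy estimate bound $(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})f$, tested against $g$, by the product of the norms of $u^f$ and $u^g$ on $K\times\Omega$.
2. For $1\le\lambda\le1/K_n$, imposing $O(\lambda^d)$ linear conditions on $f$ makes $u^f$ of size $e^{-c\lambda}$ on $K\times\Omega$. This is the central step. It is proved directly on the transport equation, by multiplying $u^f$ with an exponential weight that vanishes near $\partial D$.
3. Up to a small error, the data therefore form a finite matrix. On a sphere of coefficients of large enough dimension, the Borsuk–Ulam theorem finds two antipodal points with the same matrix.

### 1.3. Comparison with the literature

The transition between the two stability regimes was studied in [LLU19] for angularly resolved data. Zhao and Zhong [ZZ19] proved instability for averaged data on a ball, adapting Mandache's entropy argument [Ma01]. The closest work is [DFRV26], which treats general geometries within the framework of [KRS21]. Both [ZZ19] and [DFRV26] compare (1.1) with its diffusion limit. In [DFRV26] this requires pointwise remainder estimates and a detailed boundary layer analysis. We make no such comparison in the proof of Theorem 1.1, and we use no lemma from these papers.

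Our tools have the following precedents.

- Energy estimates uniform in $K_n$ are standard; see [ES13b] and [DFRV26, Sec. 2].
- Step 1 is a transport version of Alessandrini's identity [Al88]. An elliptic analogue of the resulting bound appears in [SJ26].
- Step 2 adapts the principle that a Caccioppoli inequality yields exponentially accurate finite-dimensional approximation of solutions [BH03, BL11]; see also [KRS21]. An Agmon-type weight [Ag82] replaces the usual iteration over nested domains.
- The use of the Borsuk–Ulam theorem for lower bounds follows the theory of nonlinear widths [DHM89].

### 1.4. Outline of the article

Section 2 contains the preliminaries and Step 1. Section 3 contains Step 2. Section 4 completes the proof of Theorem 1.1, and Appendix A discusses (1.5).

## 2. Preliminaries

### 2.1. Notation and function spaces

We write $\kappa=K_n$, $w^\perp=w-\langle w\rangle$ and

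$$
L_\sigma w=v\cdot\nabla w+\kappa^{-1}w^\perp+\kappa\sigma w .
$$

Functions are real-valued unless stated otherwise. The norms of $L^2(D\times\Omega)$ and $L^2(K\times\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_K$. The norm $\|\cdot\|_{\Gamma_-}$ is that of $L^2(\Gamma_-,|v\cdot n_x|\,dx\,d\mu)$. Since $\gamma>d/2$, the set $\mathcal S$ is bounded in $L^\infty(D)$.

The spaces $H^s=H^s(\partial D)$ are defined by a fixed finite atlas and a partition of unity. For every $m\ge1$ there is a closed subspace of $H^s$, of codimension at most $Cm^{d-1}$, on which

$$
\|f\|_{H^{1/2}}\le Cm^{-r}\|f\|_{H^s}. \tag{2.1}
$$

To obtain it, regard each localized piece of $f$ as a periodic function of $d-1$ variables, and require its Fourier coefficients of frequency below $m$ to vanish.

### 2.2. Radiative transfer

Let $W$ consist of all $w\in L^2(D\times\Omega)$ with $v\cdot\nabla w\in L^2(D\times\Omega)$ whose traces on $\Gamma_\pm$ are square integrable for $|v\cdot n_x|\,dx\,d\mu$. We use two classical facts [DL93, Ch. XXI], [ES13a]. First, for bounded $\sigma\ge0$ and $f\in L^2(\partial D)$, problem (1.1) has a unique solution $u^f_\sigma\in W$. We abbreviate $u^f=u^f_0$. Second, Green's formula holds:

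$$
\int_{D\times\Omega}\big(z\,v\cdot\nabla w+w\,v\cdot\nabla z\big)=\int_{\partial D\times\Omega}(v\cdot n_x)\,wz,\qquad w,z\in W.
$$

Integration along the chords of $D$ gives the Poincaré inequality

$$
\|w\|\le C\big(\|v\cdot\nabla w\|+\|w\|_{\Gamma_-}\big),\qquad w\in W. \tag{2.2}
$$

**Lemma 2.1.** *Let $\sigma\in\mathcal S$ and $w\in W$. Suppose that $L_\sigma w=G+\kappa H$ with $G,H\in L^2(D\times\Omega)$ and $\langle G\rangle=0$. Then*

$$
\|w\|\le CY,\qquad\text{where } Y=\|G\|+\|H\|+\kappa^{-1/2}\|w\|_{\Gamma_-}.
$$

*Proof.* Put $X^2=\kappa^{-2}\|w^\perp\|^2+\|\sqrt\sigma\,w\|^2$. Multiply the equation by $w/\kappa$ and integrate. Since $\int Gw=\int Gw^\perp$, Green's formula gives

$$
X^2\le\|G\|X+\|H\|\,\|w\|+\tfrac1{2\kappa}\|w\|_{\Gamma_-}^2 .
$$

Hence $X^2\le Y^2+2Y\|w\|$. The equation itself gives $\|v\cdot\nabla w\|\le C(X+Y)$. By (2.2), $\|w\|\le C(Y+\sqrt{Y\|w\|})$, and Young's inequality concludes the proof. ∎

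### 2.3. Properties of the albedo operator

For $\sigma,\tau\in\mathcal S$ define the bilinear form

$$
b_{\sigma,\tau}(f,g)=\int_{\partial D}g\,(\Lambda_\sigma-\Lambda_\tau)f .
$$

Its norm on $H^s\times H^s$ is $\|\Lambda_\sigma-\Lambda_\tau\|_{H^s\to H^{-s}}$.

**Lemma 2.2.** *For $\sigma,\tau\in\mathcal S$ and $f,g\in H^{1/2}$,*

$$
\|u^f\|\le C\|f\|_{H^{1/2}}, \tag{2.3}
$$

$$
b_{\sigma,\tau}(f,g)=\int_{K\times\Omega}(\tau-\sigma)\,u^f_\sigma(x,v)\,u^g_\tau(x,-v), \tag{2.4}
$$

$$
|b_{\sigma,\tau}(f,g)|\le C\|\sigma-\tau\|_{L^\infty}\|u^f\|_K\|u^g\|_K. \tag{2.5}
$$

*Proof.* Extend $f$ to $F\in H^1(D)$ with $\|F\|_{H^1}\le C\|f\|_{H^{1/2}}$. The function $u^f-F$ vanishes on $\Gamma_-$, and $L_0(u^f-F)=-v\cdot\nabla F$ has zero average. So Lemma 2.1 gives (2.3).

Next, $w=u^f_\sigma-u^f_\tau$ vanishes on $\Gamma_-$ and satisfies $L_\tau w=\kappa(\tau-\sigma)u^f_\sigma$. The function $z(x,v)=u^g_\tau(x,-v)$ equals $g$ on $\Gamma_+$ and satisfies $-v\cdot\nabla z+\kappa^{-1}z^\perp+\kappa\tau z=0$. By Green's formula,

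$$
\int_{D\times\Omega}z\,L_\tau w=\int_{\partial D\times\Omega}(v\cdot n_x)\,wg=\kappa\,b_{\sigma,\tau}(f,g),
$$

which is (2.4).

Finally, $u^f_\sigma-u^f$ vanishes on $\Gamma_-$ and $L_\sigma(u^f_\sigma-u^f)=-\kappa\sigma u^f$. Lemma 2.1 with $H=-\sigma u^f$ gives $\|u^f_\sigma\|_K\le C\|u^f\|_K$. The same bound holds for $u^g_\tau$, so (2.4) implies (2.5). ∎

## 3. Interior compression

**Proposition 3.1.** *For $1\le\lambda\le1/\kappa$ there is a closed subspace of $H^{1/2}$, of codimension at most $C\lambda^d$, on which*

$$
\|u^f\|_K\le Ce^{-c\lambda}\|f\|_{H^{1/2}}.
$$

*Proof.* Fix $\psi\in C_c^\infty(D)$ that equals a constant $c_0>0$ on $K$ and satisfies $|\nabla\psi|\le1/(14\sqrt d)$. A small multiple of a cutoff function will do. Put

$$
u=u^f,\qquad\chi=e^{\lambda\psi}-1,\qquad w=\chi u,\qquad A=\big\|\,|\nabla\chi|\,u\big\|.
$$

Then $w$ vanishes near $\partial D$ and solves

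$$
v\cdot\nabla w+\kappa^{-1}w^\perp=u\,v\cdot\nabla\chi. \tag{3.1}
$$

Since $\nabla\chi=\lambda(\chi+1)\nabla\psi$, we have

$$
A\le\frac{\lambda}{14\sqrt d}\big(\|w\|+\|u\|\big). \tag{3.2}
$$

*Step 1: A Caccioppoli inequality.* Multiply (3.1) by $w$ and integrate. Because $\langle v\rangle=0$, we may subtract $\langle u\rangle^2$ from $u^2$ on the right:

$$
\kappa^{-1}\|w^\perp\|^2=\int\chi\,\big(u^2-\langle u\rangle^2\big)\,v\cdot\nabla\chi=\int w^\perp\big(u+\langle u\rangle\big)\,v\cdot\nabla\chi\le2A\|w^\perp\|.
$$

Together with (3.1), this gives

$$
\|w^\perp\|\le2\kappa A\le2A/\lambda,\qquad\|v\cdot\nabla w\|\le3A. \tag{3.3}
$$

*Step 2: Removing the low frequencies.* Extend $w$ by zero to a fixed cube containing $D$, and expand in a Fourier series in $x$. We require that

$$
\widehat{\langle w\rangle}(k)=0\qquad\text{for }|k|<\lambda .
$$

These are at most $C\lambda^d$ linear conditions on $f$, and they are continuous by (2.3). They define the subspace. For the remaining frequencies, use the identity

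$$
i(k\cdot v)\,\widehat{\langle w\rangle}(k)=\widehat{v\cdot\nabla w}(k,v)-i(k\cdot v)\,\widehat{w^\perp}(k,v).
$$

Take the $L^2(\mu)$ norm in $v$, note that $\langle(k\cdot v)^2\rangle=|k|^2/d$, and divide by $|k|\ge\lambda$. Parseval's identity and (3.3) then give

$$
\|\langle w\rangle\|\le\sqrt d\,\big(\lambda^{-1}\|v\cdot\nabla w\|+\|w^\perp\|\big)\le5\sqrt d\,A/\lambda .
$$

*Step 3: Absorption.* Adding the bound for $w^\perp$ and using (3.2), we find

$$
\|w\|\le7\sqrt d\,A/\lambda\le\tfrac12\big(\|w\|+\|u\|\big).
$$

Thus $\|w\|\le\|u\|$. On $K$ we have $\chi=e^{c_0\lambda}-1\ge(1-e^{-c_0})e^{c_0\lambda}$, so the claim follows from (2.3). ∎

## 4. The instability argument and proof of Theorem 1.1

We use the Borsuk–Ulam theorem [Bo33] in the following form: *a continuous odd map from the unit sphere of $\mathbb R^J$ to $\mathbb R^k$ has a zero if $k<J$.*

*Proof of Theorem 1.1.* Let $m\ge1$ and $\lambda=\min\{m,1/\kappa\}$. We first construct $\sigma_1,\sigma_2\in\mathcal S$ with

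$$
\|\sigma_1-\sigma_2\|_{L^2}\ge c\,m^{-2\gamma},\qquad\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^s\to H^{-s}}\le C_1m^{-r}e^{-c_1\lambda}. \tag{4.1}
$$

*Step 1: Finitely many relevant data.* Intersect the subspaces from (2.1) and Proposition 3.1. This gives a closed subspace $V\subset H^s$, of codimension $n\le Cm^d$, such that

$$
\|u^f\|_K\le Cm^{-r}e^{-c_1\lambda}\|f\|_{H^s}\qquad\text{for }f\in V. \tag{4.2}
$$

Let $e_1,\dots,e_n$ be a basis of its orthogonal complement $V^\perp$.

*Step 2: A sphere of coefficients.* Let $N$ be the least integer with $N^d>n^2$, so that $N\le Cm^2$. Fix a cube of side $\ell$ in $K$ and a non-zero function $0\le\phi\in C_c^\infty((0,\ell)^d)$. Divide the cube into $N^d$ equal cubes with lower corners $x_j$. For a unit vector $a\in\mathbb R^{N^d}$, put

$$
\sigma_a(x)=\theta N^{d/2-\gamma}\sum_j\max\{a_j,0\}\,\phi\big(N(x-x_j)\big).
$$

The summands have disjoint supports, so $\|\sigma_a\|_{H^k(\mathbb R^d)}\le C_k\theta N^{k-\gamma}$ for integers $k\ge0$. By interpolation, $\|\sigma_a\|_{H^\gamma}\le C\theta$. Hence $\sigma_a\in\mathcal S$ for a small fixed $\theta>0$. Moreover, since $\max\{a_j,0\}-\max\{-a_j,0\}=a_j$,

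$$
\|\sigma_a-\sigma_{-a}\|_{L^2}=\theta\|\phi\|_{L^2}N^{-\gamma}\ge c\,m^{-2\gamma}.
$$

*Step 3: Antipodal coefficients.* The map

$$
a\mapsto\big(b_{\sigma_a,\sigma_{-a}}(e_i,e_j)\big)_{i,j\le n}\in\mathbb R^{n^2}
$$

is odd, and it is continuous by (2.5). Since $n^2<N^d$, it vanishes at some $a$. Take $\sigma_1=\sigma_a$ and $\sigma_2=\sigma_{-a}$. Then $b=b_{\sigma_1,\sigma_2}$ vanishes on $V^\perp\times V^\perp$. If $P$ is the orthogonal projection onto $V$, it follows that

$$
b(f,g)=b(Pf,g)+b(f-Pf,Pg).
$$

Each term has one argument in $V$. By (2.5), (4.2) and (2.3), each is at most $Cm^{-r}e^{-c_1\lambda}\|f\|_{H^s}\|g\|_{H^s}$ in absolute value. This proves (4.1).

*Step 4: Choice of $m$.* For (i), take $m=(c/\varepsilon)^{1/(2\gamma)}$ in (4.1). For (ii), take

$$
m=\max\big\{c_1^{-1}\log(C_1/t),\ (C_1e^{-c_1/\kappa}/t)^{1/r}\big\},
$$

which is at least $1$ for small $t$. The second bound in (4.1) is then at most $t$. Hence $\omega(t)\ge c\,m^{-2\gamma}$, which gives (1.3).

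For (iii), note that $2\gamma/r\le8\gamma/(s-s_1)$ and $t<1$. Also, $e^{c/\kappa}$ dominates every fixed power of $1/\kappa$, up to a constant. Therefore

$$
(e^{c/\kappa}t)^{2\gamma/r}\ge c'\,\kappa^{-\gamma/(s-s_1)}\,t^{8\gamma/(s-s_1)}.
$$

The last factor in (1.4) is at most $1$, so (1.3) implies (1.4). ∎

**Remark 4.1.** The proof applies to any measurable scattering coefficient $\sigma_s(x)$ lying between two positive constants. One replaces $\kappa^{-1}w^\perp$ by $\kappa^{-1}\sigma_sw^\perp$, and only the constants change.

## Appendix A. The exponents in (1.5)

Let $s>s_1$, $\gamma>d/2$ and $p=s-s_1$. Consider the following assertion.

> **(P)** For all small $\varepsilon$ and all $K_n\in(0,1]$, there are $\sigma_1,\sigma_2\in\mathcal S$ satisfying $\|\sigma_1-\sigma_2\|_{L^2}\ge\varepsilon$ and (1.5).

**Proposition A.1.** *(a) If $\gamma\le d$, then (P) holds.*

*(b) If $\gamma>d\ge3$ and $\partial D$ is smooth, then (P) fails, even if (1.5) is relaxed by fixed powers of $1+|\log\varepsilon|$ and $1+|\log K_n|$.*

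For $3\le d\le6$, every $\gamma$ allowed in [DFRV26] exceeds $d$.

*Proof.* Both parts reduce to the limiting elliptic problem. Let $U=U^f_\sigma$ solve $-\Delta U+d\sigma U=0$ in $D$ with $U=f$ on $\partial D$, so that $\|U\|_{H^2}\le C\|f\|_{H^{3/2}}$. The function $w=u^f_\sigma-U+\kappa\,v\cdot\nabla U$ equals $\kappa\,v\cdot\nabla U$ on $\Gamma_-$, and

$$
L_\sigma w=\kappa\big((v\cdot\nabla)^2U-\sigma U\big)+\kappa^2\sigma\,v\cdot\nabla U
$$

has zero average. Lemma 2.1 gives $\|u^f_\sigma-U\|\le C\kappa^{1/2}\|f\|_{H^{3/2}}$. By (2.4), in the norm of bilinear forms on $H^s$,

$$
\|b_{\sigma_1,\sigma_2}-\beta\|\le C\kappa^{1/2},\qquad\text{where }\ \beta(f,g)=\int_D(\sigma_2-\sigma_1)\,U^f_{\sigma_1}U^g_{\sigma_2}. \tag{A.1}
$$

*(a)* If $\kappa\ge\varepsilon^{p/d}$, then (1.2) suffices, because

$$
\varepsilon^{r/(2\gamma)}\le\varepsilon^{p/(2d)}\le\kappa^{1/4}\varepsilon^{p/(4d)}.
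$$

Otherwise $\kappa^{1/2}\le\kappa^{1/4}\varepsilon^{p/(4d)}$. By (A.1), it is then enough to find, for each $N\ge2$, a pair with $\|\sigma_1-\sigma_2\|_{L^2}\ge cN^{-\gamma}$ and $\|\beta\|\le C4^{-N}$. Indeed, one can take $N$ comparable to $\varepsilon^{-1/\gamma}\ge\varepsilon^{-1/d}$.

After a translation, $\overline{B_{2R}}\subset K$ for some $R>0$. Fix a non-zero $0\le\phi\in C_c^\infty((0,1))$. For a unit vector $a=(a_N,\dots,a_{2N-1})$, put

$$
\sigma_a(x)=\theta N^{1/2-\gamma}\sum_j\max\{a_j,0\}\,\phi\big(2N|x|/R-j\big).
$$

These functions are radial and supported in $R/2<|x|<R$. As in Section 4, $\sigma_a\in\mathcal S$ for small $\theta$, and $\|\sigma_a-\sigma_{-a}\|_{L^2}\ge cN^{-\gamma}$.

In $B_{2R}$, the solution of $-\Delta U+d\sigma_aU=0$ whose boundary value is a spherical harmonic $Y$ of degree $k$ has the form $(\rho/2R)^kz^a_k(\rho)Y$, where $\rho=|x|$. Here $z=z^a_k$ is constant near $0$ and satisfies

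$$
z''+\frac{2k+d-1}{\rho}\,z'=d\sigma_az,\qquad z(2R)=1.
$$

So $z^a_k$ is positive and non-decreasing, hence at most $1$, and it depends continuously on $a$. The functions

$$
\beta_k(a)=\int_0^R(\sigma_{-a}-\sigma_a)\,z^a_kz^{-a}_k\,(\rho/2R)^{2k}\rho^{d-1}\,d\rho
$$

are therefore continuous and odd, with $|\beta_k|\le C4^{-k}$. By the Borsuk–Ulam theorem, $\beta_0(a)=\dots=\beta_{N-2}(a)=0$ for some $a$. Take $\sigma_1=\sigma_a$ and $\sigma_2=\sigma_{-a}$. Expanding in spherical harmonics, we obtain

$$
|\beta(f,g)|\le C4^{-N}\|U^f_{\sigma_1}\|_{L^2(\partial B_{2R})}\|U^g_{\sigma_2}\|_{L^2(\partial B_{2R})}\le C4^{-N}\|f\|_{H^s}\|g\|_{H^s}.
$$

*(b)* We run the standard stability argument [Al88, IN14] with the solutions of Sylvester and Uhlmann [SU87]. Their theorem gives the following. Let $B\supset\overline D$ be a ball, $d\ge3$, $\gamma>d/2$ and $\sigma\in\mathcal S$. If $\zeta\in\mathbb C^d$ satisfies $\zeta\cdot\zeta=0$ and $|\zeta|\ge C$, then $-\Delta U+d\sigma U=0$ has a solution $e^{\zeta\cdot x}(1+h)$ in $B$ with $\|h\|_{H^\gamma(B)}\le C/|\zeta|$.

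Let $q=\sigma_2-\sigma_1$, let $T$ be large, and let $|\xi|\le T$. Choose orthonormal $\alpha,\alpha'\perp\xi$ and put

$$
\zeta_{1,2}=-\tfrac i2\xi\pm\big(T\alpha+i\sqrt{T^2-|\xi|^2/4}\;\alpha'\big).
$$

The corresponding solutions for $\sigma_1,\sigma_2$ are harmonic outside $K$, so their traces have $H^s$ norm at most $e^{CT}$. Since $H^\gamma$ is an algebra, their product on $K$ is $e^{-i\xi\cdot x}(1+h_\xi)$, with $\|h_\xi\|_{H^\gamma(\mathbb R^d)}\le C/T$ after a cutoff. Insert the traces into $\beta$, extended complex-bilinearly. Plancherel's theorem and the Cauchy–Schwarz inequality give

$$
|\hat q(\xi)|^2\le e^{CT}\|\beta\|^2+\frac C{T^2}\int_{\mathbb R^d}|\hat q(\xi-\eta)|^2(1+|\eta|^2)^{-\gamma}\,d\eta .
$$

Integrate over $|\xi|\le T$. Since $2\gamma>d$, the last term contributes at most $CT^{-2}\|q\|_{L^2}^2$, which can be absorbed. The frequencies $|\xi|>T$ contribute at most $CT^{-2\gamma}$. Hence

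$$
\|q\|_{L^2}\le e^{CT}\|\beta\|+CT^{-\gamma}.
$$

If $\|q\|_{L^2}\ge\varepsilon$, taking $T$ to be a large multiple of $\varepsilon^{-1/\gamma}$ yields $\|\beta\|\ge\exp(-C\varepsilon^{-1/\gamma})$.

On the other hand, (P) with $\kappa=\exp(-\varepsilon^{-1/d})$ and (A.1) would give such a pair with $\|\beta\|\le C\exp(-c\,\varepsilon^{-1/d})$. Logarithmic factors only change $c$ and $C$ here. For $\gamma>d$, the two bounds are incompatible as $\varepsilon\to0$. ∎
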